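\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\rr}{\mathbf r}
\newcommand{\yy}{\mathbf y}

\title{Minimal recurrences and Galois groups of cylindrical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Weighted counts of nonintersecting paths in a periodic network satisfy a linear recurrence. Galashin and Pylyavskyy expressed one such recurrence through the cycles of the network, and conjectured that it is minimal when the network is planar and strongly connected and its weights are algebraically independent. We prove their conjecture, with the necessary proviso that the counts are not eventually zero. We also find the minimal recurrence without assuming strong connectivity, and the growth rate for all positive weights. The main step is to compute the Galois group of the cycle polynomial. It is the full symmetric group for every strongly connected aperiodic network, planar or not, and a full wreath product in the periodic case.
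\end{abstract}

\section{Introduction}

Tilings, plane partitions, and tableaux in a strip of fixed width can often be encoded by nonintersecting paths in a periodic directed graph. As the strip grows longer, their number satisfies a linear recurrence with constant coefficients. The transfer-matrix method always supplies such a recurrence \cite[Section~4.7]{EC1}, but it need not supply the shortest one. To find the shortest, one must decide which eigenvalues coincide and which actually contribute. Stanley's study of domino tilings of rectangles \cite{Stanley} is a classical instance of this problem.

Galashin and Pylyavskyy \cite{GP} gave a uniform construction of these recurrences. The quotient of the periodic graph is a network on a cylinder, and its families of disjoint cycles define a polynomial. For $r$ nonintersecting paths, the characteristic roots of their recurrence are the products of $r$ roots of this polynomial. They conjectured that no shorter recurrence exists for a strongly connected planar network with generic weights \cite[Conjecture~6.5]{GP}.

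In this paper we prove the conjecture by showing that the recurrence polynomial is irreducible. For one path, this is a version of Frobenius's theorem on generic determinants; see \cite{Schneider} for its history. For $r$ paths, we need the Galois group to be transitive on $r$-element sets of roots. We determine this group for every strongly connected network.

\subsection{The recurrence theorems}

Graphs are finite and directed, and may have loops and parallel edges. A \emph{cycle} is a simple directed cycle. A \emph{cylindrical network} is a graph $N$ with an integer $w(e)$ attached to each edge, such that every cycle $C$ has positive \emph{winding} $w(C)=\sum_{e\in C}w(e)$. It is \emph{planar} if it is embedded in an annulus and $w(e)$ is the signed number of crossings of $e$ with an arc between the two boundary circles. In that case every cycle has winding $1$.

Let the edge weights $y_e$ be independent variables, and let $K=\CC(\yy)$ be the field they generate. The weight $\wt$ of a path, or of a set of edges, is the product of its edge weights. The \emph{cycle polynomial} of $N$ is
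\begin{equation}\label{eq:P}
P_N(z)=\sum_{\cC}(-1)^{|\cC|}\wt(\cC)\,z^{w(\cC)},
\end{equation}
summed over all families $\cC$ of vertex-disjoint cycles, including the empty one. Write $d$ for its degree and factor it over $\overline K$ as $P_N(z)=\prod_{i=1}^d(1-\rho_iz)$. For planar $N$, the degree $d$ is the largest number of disjoint cycles. Put
\[
\rho_I=\prod_{i\in I}\rho_i,\qquad
Q_N^{(r)}(t)=\prod_{I\subseteq[d],\ |I|=r}(t-\rho_I)\in K[t].
\]
Up to sign, this is the polynomial $Q_N^{[e_r]}$ of \cite{GP}.

The \emph{cover} $\widetilde N$ has vertices $(v,k)$, with $v\in N$ and $k\in\ZZ$. An edge $e\colon u\to v$ lifts to the edges $(u,k)\to(v,k+w(e))$, all of weight $y_e$. We write $(v,k)+\ell=(v,k+\ell)$. The cover is acyclic, and we let $A(x,x')$ be the total weight of its paths from $x$ to $x'$. Given $r$-tuples $\uu,\vv$ of vertices of $\widetilde N$, set
\begin{equation}\label{eq:f}
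f(\ell)=\det\bigl(A(u_a,v_b+\ell)\bigr)_{a,b=1}^r.
\end{equation}
The tuples are \emph{non-permutable} if, for large $\ell$, every family of $r$ vertex-disjoint paths from $\uu$ to $\vv+\ell$ joins each $u_a$ to $v_a+\ell$. Then $f(\ell)$ is the total weight of these families \cite{Lindstrom,GV}.

The \emph{minimal polynomial} of $f$ is the monic polynomial $\sum_jq_jt^j\in K[t]$ of least degree with $\sum_jq_jf(\ell+j)=0$ for all large $\ell$. By \cite{GP}, it divides $Q_N^{(r)}$. Our first theorem is Conjecture~6.5 of that paper.

\begin{theorem}\label{thm:minimal}
Let $N$ be a strongly connected planar cylindrical network, and let $1\le r\le d$. Then $Q_N^{(r)}$ is irreducible over $K$. Hence it is the minimal polynomial of $f$, unless $f(\ell)=0$ for all large $\ell$.
\end{theorem}

The last proviso is not stated in the conjecture, but it cannot be omitted. Subdivide an edge twice, and take for $u_1,u_2$ adjacent lifts of the two new vertices. Every long path from $u_1$ then passes through $u_2$, so $f$ is eventually zero.

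\begin{example}\label{ex:chain}
Let $L_d$ have vertices $1,\ldots,d$. At $i$ place a loop of weight $a_i$ and winding $1$. Add edges $i\to i+1$ of weight $b_i$ and winding $0$, and edges $i+1\to i$ of weight $c_i$ and winding $1$. Drawing the loops as concentric circles shows that $L_d$ is planar.

Take $d=4$ and $\uu=\vv=((1,0),(2,0))$. The monomial $(a_1a_2)^\ell$ occurs in $f(\ell)$, so the minimal recurrence has order $\binom42=6$. At unit weights, however,
\[
P_{L_4}(z)=1-7z+13z^2-7z^3+z^4.
\]
Its roots form two reciprocal pairs. Two of the six products $\rho_I$ are therefore equal to $1$, and the order drops.
\end{example}

Without strong connectivity the recurrence polynomial factors, and only some factors may be needed. Let $N_1,\ldots,N_s$ be the strongly connected components of a planar network $N$ that contain cycles. Then $P_N=P_{N_1}\cdots P_{N_s}$. A set $I\subseteq[d]$ has \emph{type} $\rr=(r_1,\ldots,r_s)$ if $r_c$ of the $\rho_i$, $i\in I$, come from $N_c$ for each $c$. Let $Q_N^{(\rr)}$ be the product of $t-\rho_I$ over the sets of type $\rr$. Likewise, a family of disjoint cycles has type $\rr$ if $r_c$ of its cycles lie in $N_c$. Sets and families have the same possible types.

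We say that a family $\cC$ of $r$ disjoint cycles \emph{carries} $(\uu,\vv)$ if there is a constant $m$ with the following property. For every large $\ell$, some family of $r$ disjoint paths from $\uu$ to $\vv+\ell$ has at most $m$ edges that are not lifts of edges of $\cC$.

\begin{theorem}\label{thm:general}
Let $N$ be any planar cylindrical network, and let $\uu,\vv$ be non-permutable $r$-tuples. Whether a family of $r$ disjoint cycles carries $(\uu,\vv)$ depends only on its type. The minimal polynomial of $f$ is $\prod_\rr Q_N^{(\rr)}$, taken over the types of the carrying families, and each factor is irreducible.
\end{theorem}

Example~\ref{ex:chain} shows that characteristic roots can merge at special weights. As long as the weights are positive, the largest one stays simple and always contributes.

\begin{theorem}\label{thm:positive}
Give a strongly connected planar cylindrical network arbitrary positive real weights. Then the $\rho_i$ can be numbered so that $\rho_1>\cdots>\rho_d>0$. If $\uu,\vv$ are non-permutable and $f$ is not eventually zero, then $f(\ell)\sim c\,(\rho_1\cdots\rho_r)^\ell$ for some $c>0$.
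\end{theorem}

The proof uses Pylyavskyy's directed cut \cite{Pyl}, which turns the network into a totally nonnegative matrix. Once this is done, the first assertion also follows from a theorem of Fallat, Gekhtman, and Johnson \cite{FGJ}. We obtain both assertions from irreducibility.

\subsection{Galois groups}

The \emph{period} of a strongly connected network is the greatest common divisor of the windings of its cycles. We always assume that such a network has a cycle. Let $G_N$ be the Galois group of $P_N$ over $K$, and let $\mu_g$ be the group of $g$th roots of unity. If $N$ has period $g$, then $P_N$ is a polynomial in $z^g$, so $G_N$ commutes with multiplication of the roots by $\mu_g$. This turns out to be the only restriction.

\begin{theorem}\label{thm:galois}
If $N$ is a strongly connected cylindrical network of period $g$, then $G_N=\mu_g\wr S_{d/g}$. In particular, $G_N=S_d$ when $g=1$.
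\end{theorem}

As a consequence, Theorem~\ref{thm:minimal} remains true when planarity is weakened to period $1$. Taking $w(e)=1$ for all edges gives a statement about matrices.

\begin{corollary}\label{cor:matrix}
Let the nonzero entries of a square matrix be independent variables. If its directed graph is strongly connected and aperiodic, then the Galois group of its characteristic polynomial is the full symmetric group on its nonzero eigenvalues.
\end{corollary}

When $N$ has one vertex, $P_N$ is a general polynomial with prescribed monomials, and Theorem~\ref{thm:galois} is known; see Cohen \cite{Cohen} for trinomials and Esterov--Lang \cite{EL} for general supports. For other networks the coefficients of $P_N$ share their variables, and we work with the graph itself. We follow the method of Harris \cite{Harris}: identify the Galois group with a monodromy group, prove double transitivity, and find short cycles by degeneration.

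\subsection{Outline of the proofs}

Section~\ref{sec:cycle} proves that $P_N$ is irreducible and expands $f$ in powers of the $\rho_I$. Section~\ref{sec:ears} shows that the Galois group of a subnetwork embeds in $G_N$, which is enough for planar networks. Section~\ref{sec:nonplanar} treats arbitrary windings and is not needed for Theorems~\ref{thm:minimal}, \ref{thm:general}, and~\ref{thm:positive}. These three theorems are proved in Sections~\ref{sec:minimal} and~\ref{sec:positive}.

\section{The cycle polynomial}\label{sec:cycle}

Let $B(z)$ be the matrix indexed by the vertices of $N$ with entries $B(z)_{uv}=\sum_{e\colon u\to v}y_ez^{w(e)}$. Expanding a determinant by cycles gives
\begin{equation}\label{eq:det}
P_N(z)=\det(\Id-B(z)).
\end{equation}
Different families contribute different monomials to \eqref{eq:P}, so that sum has no cancellation.

\subsection{Irreducibility}

We begin with the classical argument for generic determinants, adapted to windings.

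\begin{lemma}\label{lem:irreducible}
If $N$ is strongly connected, then $P_N$ is irreducible in $K[z]$.
\end{lemma}

\begin{proof}
By Gauss's lemma, it suffices to rule out a factorization $P_N=FH$ with nonconstant $F,H\in\CC[\yy,z]$. Every edge lies on a cycle, so $P_N$ has degree one in each $y_e$. Each $y_e$ thus occurs in exactly one factor, and this divides the edges into sets $E_F$ and $E_H$. Since $P_N=1$ at $\yy=0$, we may assume that $F=H=1$ there. It follows that both sets are nonempty.

Setting the variables of $E_H$ to zero shows that $F$ is the cycle polynomial of the subgraph $E_F$. The same holds for $H$ and $E_H$. The weight of any cycle $C$ occurs in $FH$, so $C\cap E_F$ is a union of cycles. Hence $C$ lies entirely in $E_F$ or entirely in $E_H$.

Since $N$ is connected, some vertex meets edges of both sets. It therefore lies on cycles $C\subseteq E_F$ and $C'\subseteq E_H$. The monomial $\wt(C)\wt(C')$ occurs in $FH$. It cannot occur in $P_N$, because it contains two edges leaving the same vertex.
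\end{proof}

For an arbitrary network, $P_N$ is the product of the cycle polynomials of its strongly connected components. The nonconstant factors are irreducible and involve disjoint sets of variables. Thus $\rho_1,\ldots,\rho_d$ are always distinct elements of $\overline K$.

\subsection{Path counts as sums of powers}

The next lemma is the recurrence of \cite{GP} in the form we need.

\begin{lemma}\label{lem:expansion}
There are $c_I\in\overline K$ such that, for all large $\ell$,
\begin{equation}\label{eq:expansion}
f(\ell)=\sum_{|I|=r}c_I\rho_I^{\,\ell}.
\end{equation}
\end{lemma}

\begin{proof}
A long walk in $N$ decomposes into a simple path and many cycles, so its winding is large. Hence $\sum_kB(z)^k$ converges to $(\Id-B(z))^{-1}$ as a matrix of Laurent series. For vertices $x=(u,i)$ and $x'=(v,j)$ of the cover, we get
\[
\sum_\ell A(x,x'+\ell)z^\ell
=z^{i-j}\,\frac{\adj(\Id-B(z))_{uv}}{P_N(z)}.
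\]
The numerator is a Laurent polynomial, and the roots $1/\rho_k$ of the denominator are simple. At each root, $\Id-B(z)$ is singular, so its adjugate has rank at most one. Partial fractions therefore give
\[
A(x,x'+\ell)=\sum_{k=1}^d\alpha_k(x)\beta_k(x')\rho_k^\ell
\]
for large $\ell$, with suitable functions $\alpha_k,\beta_k$. Apply the Cauchy--Binet formula to \eqref{eq:f}.
\end{proof}

\section{Subnetworks and monodromy}\label{sec:ears}

Let $U_N$ be the set of complex weightings at which $P_N$ has $d$ distinct roots. It is a nonempty Zariski open subset of an affine space. Following the roots along loops in $U_N$ gives a group of permutations, and this monodromy group is $G_N$ \cite{Harris}. Any loop can be moved off a given proper subvariety without changing its homotopy class, provided its base point is outside that subvariety.

\subsection{Adding an ear}

Let $N'$ be a strongly connected subnetwork of $N$. An \emph{ear} on $N'$ is a directed path whose ends lie in $N'$ and whose edges and interior vertices do not. The two ends may coincide. Adding an ear preserves strong connectivity. If $N$ is strongly connected and $N'\ne N$, then an ear exists: take a new edge with its tail in $N'$, and continue along a shortest path back to $N'$. Thus $N$ can be built from $N'$ one ear at a time.

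\begin{lemma}[The subnetwork lemma]\label{lem:ear}
Let $N'\subseteq N$ be strongly connected networks, with cycle polynomials of degrees $d'$ and $d$. Then $G_N$ has a subgroup that acts as $G_{N'}$ on $d'$ of the roots and fixes the other $d-d'$.
\end{lemma}

\begin{proof}
We may assume that $N$ is $N'$ together with one ear. Let $\varepsilon$ be the weight of the ear. A cycle that uses one of its edges uses them all, so
\[
P_N=P_{N'}+\varepsilon P^*,
\]
where $P^*$ depends only on $z$ and the weights of $N'$. If $d=d'$, a loop in $U_{N'}$ becomes a loop in $U_N$ on setting $\varepsilon=0$, and we are done.

Suppose that $\delta=d-d'>0$. Let $p$ and $p^*$ be the leading coefficients of $P_{N'}$ and $P^*$. Every element of $G_{N'}$ comes from a loop in $U_{N'}\setminus\{p^*=0\}$. Choose one such loop for each element, and extend it to $N$ by putting
\[
\varepsilon=-\tau^\delta p/p^*,
\]
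where $\tau>0$ is a small constant. As $\tau\to0$, we have
\[
P_N(z)\longrightarrow P_{N'}(z),\qquad
\frac{\tau^{d'}}{p}P_N(x/\tau)\longrightarrow x^{d'}(1-x^\delta),
\]
uniformly along these loops. By the first limit, $d'$ roots of $P_N$ follow the roots of $P_{N'}$. By the second, the remaining roots have the form $x/\tau$, with one value of $x$ staying in a small disk around each $\delta$th root of unity. The extended loops therefore lie in $U_N$. They induce $G_{N'}$ on the first $d'$ roots and fix the rest.
\end{proof}

\subsection{Planar networks}

\begin{proposition}\label{prop:planar}
If $N$ is strongly connected and all its cycles have winding $1$, then $G_N=S_d$.
\end{proposition}

\begin{proof}
We induct on $d$, the case $d=1$ being clear. Build $N$ from a single cycle by adding ears. In a family of disjoint cycles, at most one cycle uses the most recent ear. Each ear therefore raises the degree by at most one, and some intermediate network has degree $d-1$.

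By induction and Lemma~\ref{lem:ear}, the stabilizer in $G_N$ of some root is $S_{d-1}$. By Lemma~\ref{lem:irreducible}, $G_N$ is transitive. Hence it has order $d!$.
\end{proof}

In Example~\ref{ex:chain}, the induction passes from $L_{d-1}$ to $L_d$. The ear through the new vertex leaves the degree unchanged, and the new loop raises it by one.

\section{Arbitrary windings}\label{sec:nonplanar}

In general, one ear may create many new roots, and the preceding induction is unavailable. Throughout this section, $N$ is strongly connected.

\subsection{Stochastic weights}

To study the stabilizer of a root, we restrict to weights for which that root is constant. For a vertex $v$, let $\Sigma_v$ be the affine space of complex weightings of its outgoing edges with sum $1$. Put $\Sigma=\prod_v\Sigma_v$. On $\Sigma$ the rows of $B(1)$ have sum $1$, so $P_N(1)=0$.

A \emph{choice} selects one outgoing edge at each vertex. Giving the selected edges weight $1$ and the others weight $0$ defines a point of $\Sigma$, at which
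\begin{equation}\label{eq:choice}
P_N(z)=\prod_C(1-z^{w(C)}).
\end{equation}
Here $C$ runs over the cycles formed by the selected edges.

\begin{lemma}\label{lem:double}
If $N$ has period $1$ and $d\ge2$, then $G_N$ is doubly transitive.
\end{lemma}

\begin{proof}
We first check that $\Sigma$ meets $U_N$. Take positive weights in $U_N$. Since all cycles have positive winding, the spectral radius of $B(z)$ tends to $0$ as $z\to0^+$ and to infinity as $z\to\infty$. It thus equals $1$ at some $z_0>0$. Let $h$ be a positive Perron eigenvector of $B(z_0)$. The weights $y_ez_0^{w(e)}h_v/h_u$, for $e\colon u\to v$, lie in $\Sigma$. They also lie in $U_N$, since their cycle polynomial is $P_N(z_0z)$.

We will show that $P_N/(1-z)$ is irreducible as a polynomial on $\Sigma\times\CC$. Loops in $\Sigma\cap U_N$ then fix the root $1$ and permute the other roots transitively. Together with Lemma~\ref{lem:irreducible}, this proves the assertion.

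Suppose that $P_N=(1-z)FH$ on $\Sigma\times\CC$, with $F,H$ nonconstant. For each cycle $C$ there is a choice whose only cycle is $C$: outside $C$, follow shortest paths to $C$. A factor depending on $z$ alone would therefore divide every $(1-z^{w(C)})/(1-z)$, which is impossible in period $1$. So $F$ depends on some $\Sigma_u$, and $H$ depends on some $\Sigma_v$. By \eqref{eq:det}, $P_N$ has degree at most one on each $\Sigma_x$. Hence $u\ne v$, the factor $F$ is independent of $\Sigma_v$, and $H$ is independent of $\Sigma_u$. Also, $P_N$ depends on both $\Sigma_u$ and $\Sigma_v$.

Write $[X,Y]$ for the determinant of $\Id-B(z)$ with rows $u,v$ replaced by $X,Y$. Let $X,X'$ be row $u$ of $\Id-B(z)$ at two independent points of $\Sigma_u$, and define $Y,Y'$ similarly from row $v$. The Pl\"ucker relation and our factorization give
\[
[X,X'][Y,Y']=[X,Y][X',Y']-[X,Y'][X',Y]=0.
\]
One of the two polynomials on the left vanishes identically. By symmetry, assume that $[X,X']=0$. We will deduce that $P_N$ does not depend on $\Sigma_u$.

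Fix a choice $\sigma$ at the vertices other than $u$. For an edge $e$ leaving $u$, let $\gamma_e$ be the walk that starts along $e$, follows $\sigma$, and stops if it reaches $u$ or $v$. We claim that, for every $\sigma$,
\begin{equation}\label{eq:together}
\text{if one $\gamma_e$ ends at $v$, then all do, with the same winding.}
\end{equation}
To see this, complete $\sigma$ by $e$. Let $h^e_x=z^k$ if the selected walk from $x$ first reaches $v$ with winding $k$, and let $h^e_x=0$ if it never reaches $v$. In particular, $h^e_v=1$. Every row of $\Id-B(z)$ except row $v$ annihilates $h^e$. The principal minor omitting $v$ is a cycle polynomial, and so is nonzero. Thus these rows are linearly independent, and they determine $h^e$. Now let $X,X'$ correspond to edges $e,e'$. Since $[X,X']=0$, the row $X'$ lies in the span of these rows and annihilates $h^e$. Hence $h^e=h^{e'}$, and comparing the entries at $u$ gives \eqref{eq:together}.

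Next we show that, for fixed $\sigma$, either no $e$ puts $u$ on a selected cycle, or every $e$ puts it on one of the same winding. If all $\gamma_e$ end at $v$, this follows from \eqref{eq:together}, since the selected walk from $v$ to $u$, if it exists, is independent of $e$.

Otherwise no $\gamma_e$ reaches $v$. Let $W$ be the set of vertices visited by these walks, and take a shortest path from $W$ to $v$. Its first vertex $x$ is not $u$, because all edges leaving $u$ end in $W$. Change $\sigma$ so that it follows this path. The walks that visited $x$ now end at $v$, and the others are unchanged. By \eqref{eq:together} for the new choice, all the original walks visit $x$, and they first arrive there with the same winding. From $x$ onward they coincide, as required.

The selected cycles avoiding $u$ do not depend on $e$. So \eqref{eq:choice} takes the same value at any two choices that differ only at $u$. Since $P_N$ is affine on each $\Sigma_x$, and single edges affinely span $\Sigma_x$, it is independent of $\Sigma_u$. This is the desired contradiction.
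\end{proof}

\subsection{Finding a trinomial}

\begin{lemma}\label{lem:trinomial}
Suppose the cycles of $N$ do not all have the same winding. Then some cycle and some ear on it form a subnetwork whose two cycles have different windings.
\end{lemma}

\begin{proof}
Assume otherwise. Then an ear from $x$ to $x'$ on a cycle $C$ always has the same winding as the arc of $C$ from $x$ to $x'$. When $x=x'$, we take this arc to be all of $C$.

Let $C'$ be a cycle meeting $C$. Cutting it at the vertices of $C$ divides it into ears and edges of $C$. Replacing each ear by its arc gives a closed walk along $C$, so $w(C')\ge w(C)$. By symmetry, equality holds. Any two cycles of a strongly connected graph are joined by a chain of intersecting cycles. Thus all cycles have the same winding, a contradiction.
\end{proof}

\subsection{The full Galois group}

We use the following theorem of Jones \cite{Jones}: a primitive permutation group containing a nontrivial cycle with at least three fixed points contains the alternating group.

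\begin{proof}[Proof of Theorem~\ref{thm:galois}]
First let $g=1$. If all cycles have the same winding, Proposition~\ref{prop:planar} applies. Otherwise, Lemma~\ref{lem:trinomial} gives a subnetwork $N'$ with
\[
P_{N'}(z)=1-az^p-bz^q,\qquad 0<p<q.
\]
Each of its two cycles has an edge missing from the other, so $a$ and $b$ can be varied independently. By Lemma~\ref{lem:ear} applied to these two cycles, $G_{N'}$ contains a $p$-cycle and a $q$-cycle. With $a=1$, a small loop around $b=0$ gives a $(q-p)$-cycle. By the same lemma, $G_N$ contains cycles of all three lengths. One of these lengths is even, so $G_N$ contains an odd permutation.

If $p$ and $q-p$ are both at least $3$, then Lemma~\ref{lem:double} and Jones's theorem give $G_N=S_d$. If one of them is $2$, then $G_N$ contains a transposition. If one of them is $1$, then $p$ and $q$ are coprime. In this case put $a=1$ and consider the map $z\mapsto b=(1-z^p)/z^q$. Its critical points in $\CC^*$ are the solutions of $z^p=q/(q-p)$. They are simple, and their critical values $-p/((q-p)z^q)$ are distinct and nonzero. A loop around one of these values gives a transposition in $G_{N'}$, and hence in $G_N$. A doubly transitive group containing a transposition is symmetric, so the case $g=1$ is proved.

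Now let $g>1$ and $m=d/g$. Choose a path from a fixed vertex to each vertex $v$, and let $\phi(v)$ be its winding. All closed walks have winding divisible by $g$. Hence
\[
w'(e)=\frac{w(e)+\phi(u)-\phi(v)}{g},\qquad e\colon u\to v,
\]
is an integer. These integers define a network of period $1$, whose cycle polynomial evaluated at $z^g$ is $P_N(z)$. Thus $G_N\subseteq\mu_g\wr S_m$ maps onto $S_m$.

Write the kernel additively, as an $S_m$-invariant subgroup $T\subseteq(\ZZ/g)^m$. A cycle of $N$ with winding $kg$ gives a $kg$-cycle in $G_N$, by Lemma~\ref{lem:ear}. This permutation commutes with $\mu_g$, so its support consists of $k$ orbits of $\mu_g$. On that support, it generates its own centralizer. Some power of it therefore acts there as multiplication by $e^{2\pi i/g}$. Hence $T$ contains every vector with $k$ entries $1$ and $m-k$ entries $0$.

The values of $k$ that arise have greatest common divisor $1$. If $m=1$, we are done. If $m>1$, some $k$ is less than $m$. Taking differences, we find that $T$ contains all vectors with sum zero. The sums $k$ generate $\ZZ/g$, so $T=(\ZZ/g)^m$.
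\end{proof}

Corollary~\ref{cor:matrix} follows from \eqref{eq:det}: when $w(e)=1$ for all $e$, the $\rho_i$ are the nonzero eigenvalues of $B(1)$.

\section{Minimal recurrences}\label{sec:minimal}

\subsection{Products of roots}

Suppose that the components $N_1,\ldots,N_s$ all have period $1$, as they do when $N$ is planar. Let $d_c=\deg P_{N_c}$, and define types of subsets of $[d]$ as before. The weights of different components vary independently, so
\begin{equation}\label{eq:product}
G_N=S_{d_1}\times\cdots\times S_{d_s}.
\end{equation}
For planar networks this uses only Proposition~\ref{prop:planar}.

\begin{lemma}\label{lem:distinct}
The products $\rho_I$, for $I\subseteq[d]$, are distinct. Consequently, the polynomials $Q_N^{(\rr)}$ are distinct and irreducible over $K$.
\end{lemma}

\begin{proof}
Suppose that $\rho_I=\rho_J$ with $I\ne J$. Regard the roots as analytic functions near a point of $U_N$. Multiplying $y_e$ by $\lambda^{w(e)}$ for all $e$ in $N_c$, with $\lambda$ near $1$, multiplies the $\rho_i$ of that component by $\lambda$ and leaves the others unchanged. Hence $I$ and $J$ have the same type.

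We can therefore choose $i\in I\setminus J$ and $j\in J\setminus I$ from the same component $N_c$. Applying the transposition $(i\,j)$ to $\rho_I/\rho_J=1$ gives $\rho_i^2=\rho_j^2$, so $\rho_i=-\rho_j$. By \eqref{eq:product}, any two roots of $P_{N_c}$ are then opposite. This forces $d_c=2$ and makes $P_{N_c}$ an even polynomial, contrary to period $1$.

The second assertion follows because $G_N$ is transitive on the sets of each type.
\end{proof}

By Lemmas~\ref{lem:expansion} and~\ref{lem:distinct}, a polynomial annihilates $f$ for large $\ell$ exactly when it vanishes at every $\rho_I$ with $c_I\ne0$. The coefficients in \eqref{eq:expansion} are unique and $f(\ell)\in K$, so automorphisms of $\overline K$ over $K$ permute them along with the $\rho_I$. Thus the vanishing of $c_I$ depends only on the type of $I$, and
\begin{equation}\label{eq:minimal}
\text{the minimal polynomial of $f$ is }
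\prod_{c_I\ne0}(t-\rho_I).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
There is one component, so all $r$-element sets have the same type. Lemma~\ref{lem:distinct} shows that $Q_N^{(r)}$ is irreducible. If $f$ is not eventually zero, then some $c_I$ is nonzero, and hence all are. Now apply \eqref{eq:minimal}.
\end{proof}

By Theorem~\ref{thm:galois}, the same proof works for every strongly connected network of period $1$. Some condition on the period is necessary. For a single loop of winding $4$, the roots are $\pm\rho$ and $\pm i\rho$, and their six pairwise products take only four values.

\subsection{Which factors occur}

We detect a single coefficient $c_I$ by counting the edges outside a family of cycles.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a family $\cC$ of $r$ disjoint cycles, of type $\rr$. For a polynomial in $\yy$, let $\val$ be the least total degree of one of its monomials in the variables $y_e$ with $e$ outside $\cC$. This defines a valuation on $K$, with $\val0=\infty$. Extend it to $\overline K$.

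The $\rho_i$ from $N_c$ are the roots of the monic polynomial $t^{d_c}P_{N_c}(1/t)$. Its coefficients have nonnegative valuation. Modulo elements of positive valuation, it equals
\[
t^{d_c-r_c}\prod_{C\in\cC,\ C\subseteq N_c}(t-\wt(C)).
\]
Thus exactly $r_c$ of its roots have valuation zero, and the others have positive valuation. The roots of valuation zero form a set $I$ of type $\rr$. For every other $r$-element set $J$, we have $\val\rho_J>0$.

It follows from \eqref{eq:expansion} that $\val f(\ell)=\val c_I$ for large $\ell$ if $c_I\ne0$, whereas $\val f(\ell)\to\infty$ if $c_I=0$. On the other hand, for large $\ell$ the polynomial $f(\ell)$ is a sum of weights of path families, with no signs. Its valuation is therefore the least number of edges not lying over $\cC$ in such a family.

So $\cC$ carries $(\uu,\vv)$ if and only if $c_I\ne0$. This condition depends only on $\rr$. The theorem now follows from \eqref{eq:minimal} and Lemma~\ref{lem:distinct}.
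\end{proof}

\begin{example}
Delete the edges $i+1\to i$ from $L_3$, so that its three loops become separate components. Take $\uu=((1,0),(2,0))$ and $\vv=((1,0),(3,0))$. The first path must stay on loop $1$, while the second can spend almost all its time on loop $2$ or on loop $3$. The pairs of loops $\{1,2\}$ and $\{1,3\}$ carry $(\uu,\vv)$, and $\{2,3\}$ does not. Indeed,
\[
f(\ell)=a_1^\ell\,b_2\,\frac{a_2^{\ell+1}-a_3^{\ell+1}}{a_2-a_3}
\]
has minimal polynomial $(t-a_1a_2)(t-a_1a_3)$.
\end{example}

With only one component, the theorem gives a rerouting statement that does not mention weights.

\begin{corollary}\label{cor:reroute}
Let $N$ be strongly connected and planar, and let $\uu,\vv$ be non-permutable $r$-tuples. If $r$ disjoint paths join $\uu$ to $\vv+\ell$ for arbitrarily large $\ell$, then every family of $r$ disjoint cycles of $N$ carries $(\uu,\vv)$.
\end{corollary}

\section{Positive weights}\label{sec:positive}

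Let $N$ be strongly connected and planar. By \cite[Lemma~6.1]{Pyl}, there is an arc between the boundary circles that all edges meeting it cross in the positive direction, and that each cycle crosses exactly once. Using this arc to define $w$ only relabels the vertices of the cover.

As in \cite[Section~6]{Pyl}, cut $N$ along the arc. The result is an acyclic network in a disk, with one source and one sink for each cut edge. Its path matrix $R$ satisfies $P_N(z)=\det(\Id-zR)$. The minor of $R$ with rows $S$ and columns $T$ is the total weight of the families of disjoint paths from $S$ to $T$.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Fix $1\le r\le d$, and at first keep the weights as variables. Let $M$ be the matrix of $r\times r$ minors of $R$. Its entries have nonnegative coefficients, and its characteristic polynomial is $Q_N^{(r)}(t)$ times a power of $t$.

Form the graph with an edge $S\to T$ whenever $M_{ST}\ne0$. Ordering its strongly connected components makes $M$ block triangular. If a component contains a cycle, some power of its block has nonzero trace, so that block is not nilpotent. Since $Q_N^{(r)}$ is irreducible, exactly one component $\Gamma$ contains a cycle. The trace of $M$ counts families of $r$ disjoint cycles of $N$, and is nonzero. Thus $\Gamma$ contains a loop.

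Now substitute positive weights. This does not change the graph, so the block of $\Gamma$ is a primitive nonnegative matrix. By the Perron--Frobenius theorem, one product $\rho_I$ with $|I|=r$ is positive and exceeds all the others in absolute value. Number the roots so that $|\rho_1|\ge\cdots\ge|\rho_d|$. We obtain $\rho_1\cdots\rho_r>0$, and also $|\rho_r|>|\rho_{r+1}|$ if $r<d$. As this holds for every $r$, the first assertion follows.

For the second, note that $r\le d$ by Lemma~\ref{lem:expansion}. A path in the cover crosses each lift of the arc at most once. Split a family of disjoint paths at a fixed lift lying after all the sources, and at the $\ell$th translate of a fixed lift lying before all of $\vv$. For large $\ell$, this gives
\[
f(\ell)=x^{\mathsf T}M^{\ell-\ell_0}x',
\]
where the integer $\ell_0$ and the nonnegative vectors $x,x'$ do not depend on $\ell$.

The eigenvalue $\lambda=\rho_1\cdots\rho_r$ of $M$ is simple and dominant, so $f(\ell)/\lambda^\ell$ has a limit $c$. Since $f$ is not eventually zero, arbitrarily long walks join the support of $x$ to the support of $x'$. A sufficiently long one passes through some $S\in\Gamma$. Hence $f(\ell)\ge\kappa\,(M^{\ell-\ell_1})_{SS}$ for large $\ell$, with constants $\kappa>0$ and $\ell_1$. By primitivity, $(M^\ell)_{SS}/\lambda^\ell$ has a positive limit. Therefore $c>0$.
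\end{proof}

\end{document}
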